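\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathbb I}
\newcommand{\mR}{\mathcal R}
\newcommand{\mE}{\mathcal E}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mM}{\mathcal M}
\newcommand{\mO}{\mathcal O}
\newcommand{\mL}{\mathcal L}
\newcommand{\mK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sharp regularity for fractional dispersive estimates]{Sharp regularity thresholds in dispersive estimates for fractional order Schr\"odinger operators}
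\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=(-\Delta)^\alpha+V$ on $\R^n$, with $\frac34\le\alpha<\frac n2$, have a regular threshold and no positive eigenvalues. We study the bounds $\|H^{\sigma-n/2\alpha}e^{-itH}P_{ac}(H)\|_{L^1\to L^\infty}\les|t|^{-\sigma}$ for $0<\sigma\le\frac n2$. When $\sigma\le2\alpha-\frac12$ we prove them for bounded potentials that are $O(|x|^{-\beta})$ with $\beta>2\alpha$. When $\sigma>2\alpha-\frac12$ and $\alpha>\frac34$ we prove them for decaying potentials of class $C^{\sigma+1/2-2\alpha}$, and show that no smaller H\"older exponent suffices. In particular, for $\alpha\ge1$ the decay rate $|t|^{-n/2\alpha}$ requires no smoothness of $V$ exactly when $n\le\alpha(4\alpha-1)$.
\end{abstract}

\maketitle

\section{Introduction}

A wave governed by a dispersive equation flattens out because its frequency components travel apart. A potential can interfere with this in two ways. Waves of low frequency are slow and wide, and for them what matters is how quickly the potential decays. For waves of high frequency a rough potential acts as a partial mirror. It reflects a small part of the wave emitted by a point source and may focus that part at a single point. In large dimensions the focus is strong enough to violate the free decay bound, so some smoothness has to be assumed. This paper determines when smoothness is needed, and how much, for operators whose order need not be an integer.

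To be precise, let
$$
H=H_0+V,\qquad H_0=(-\Delta)^\alpha\ \text{ on }\R^n,\qquad 1<2\alpha<n,
$$
where $V$ is a bounded real Borel function. For $V=0$ and $0<\sigma\le\frac n2$, stationary phase gives
\begin{equation}\label{D}
\big\|H^{\sigma-\frac n{2\alpha}}e^{-itH}P_{ac}(H)\big\|_{L^1\to L^\infty}\les|t|^{-\sigma}.
\end{equation}
The operator on the left may be unbounded on $L^2$. We define it, as a form on $C_c(\R^n)$, by summing its dyadic spectral pieces. This agrees with the functional calculus wherever the latter applies. For $\alpha\ge1$ the choice $\sigma=\frac n{2\alpha}$ gives the usual estimate
\begin{equation}\label{D0}
\|e^{-itH}P_{ac}(H)\|_{L^1\to L^\infty}\les|t|^{-\frac n{2\alpha}}.
\end{equation}

For $\alpha=1$ and $V\ne0$, the study of \eqref{D0} began with Journ\'e, Soffer and Sogge \cite{JSS}. In $\R^3$, Goldberg \cite{G} and Beceanu and Goldberg \cite{BG} reached almost critical and then scaling-critical potentials. For $n\ge4$, Goldberg and Visan \cite{GV} found counterexamples in $C^\gamma$ for every $\gamma<\frac{n-3}2$, and Vodev \cite{Vod} proved estimates with loss of derivatives for bounded potentials. Cardoso, Cuevas and Vodev \cite{CCV} showed that $\gamma>\frac{n-3}2$ suffices when $n=4,5$, and treated higher dimensions with more regularity in \cite{CCV2}. Erdo\u gan and Green \cite{EG} reached $\gamma=\frac{n-3}2$ for $n=5,7$. Cheng, Huang, Huang and Zheng \cite{CHHZ} proved pointwise kernel bounds, which imply \eqref{D0}, for all integers $\alpha\ge1$, all odd $n>4\alpha$ and decaying $V\in C^{\frac{n+1}2-2\alpha}$. For integer $\alpha\geq 2$ and $2\alpha<n<4\alpha$, Erdo\u gan, Goldberg and Green \cite{EGGcrit} proved \eqref{D} in a scaling-critical Kato class.

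Non-integer orders were first treated by Erdo\u gan, Goldberg and Green in \cite{EGG}, which is our starting point. Assuming $|V(x)|\les\la x\ra^{-\beta}$, they prove \eqref{D0} for $n\ge3$, $\frac{n+1}4\le\alpha<\frac n2$ and $\beta>n+4$. They also prove \eqref{D} with $\sigma=1$ for $n=2$, $\frac34\le\alpha<1$ and $\beta>4$. Their paper \cite{EGGwave} on wave operators gives \eqref{D} for all $1<\alpha<\frac n2$. It requires $\beta>n+3$ or $\beta>n+4$, according to the parity of $n$, and smoothness of $V$ as soon as $n\ge4\alpha-1$.

\subsection{Main Results}
Let $G_0=(-\Delta)^{-\alpha}$ and $v=|V|^{1/2}$, and put $\sgn0=1$. Following \cite{EGG}, zero is called \emph{regular} if $\sgn V+vG_0v$ is invertible on $L^2$. We use the spectral hypothesis of that paper:
\begin{equation}\tag{S}\label{S}
\text{$H$ has no positive eigenvalues, and zero is regular.}
\end{equation}
Decay is measured by
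$$
V^*(r)=\sup_{|x|>r}|V(x)|,\qquad [V]_a=\sum_{L\in2^\Z}L^aV^*(L).
$$
The quantity $[V]_{2\alpha}$ is critical for the scaling of $H$. It is finite whenever $|V(x)|\les\la x\ra^{-\beta}$ with $\beta>2\alpha$.

\begin{theorem}\label{thm:rough}
Let $\frac34\le\alpha<\frac n2$. Suppose that $V$ is bounded, $[V]_{2\alpha}<\infty$, and \eqref{S} holds. Then \eqref{D} holds for all $0<\sigma\le\min(\frac n2,2\alpha-\frac12)$.
\end{theorem}

The remaining values of $\sigma$ require smoothness. For $\gamma>0$ we write $C^\gamma=C^{k,\gamma-k}$ with $k=\lceil\gamma\rceil-1$. For integer $\gamma$ this contains the classical space $C^\gamma$.

\begin{theorem}\label{thm:smooth}
Let $\alpha>\frac34$, $2\alpha-\frac12<\sigma\le\frac n2$ and $\gamma=\sigma+\frac12-2\alpha$. Suppose that \eqref{S} holds and that $\|V\|_{C^\gamma(B(x,1))}\les\la x\ra^{-\beta}$ for some $\beta>\frac n2+1$. Then \eqref{D} holds.
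\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $\alpha\ge\frac34$, $2\alpha-\frac12<\sigma\le\frac n2$ and $0<\gamma'<\sigma+\frac12-2\alpha$. There is a real, compactly supported $V\in C^{\gamma'}$ for which \eqref{S} holds and \eqref{D} fails.
\end{theorem}

Taking $\sigma=\frac n{2\alpha}$ in the three theorems gives the following.

\begin{corollary}\label{cor}
Let $1\le\alpha<\frac n2$, and consider potentials satisfying \eqref{S}. If $n\le\alpha(4\alpha-1)$, then \eqref{D0} holds whenever $|V(x)|\les\la x\ra^{-\beta}$ with $\beta>2\alpha$. If $n>\alpha(4\alpha-1)$, it holds for the potentials of Theorem~\ref{thm:smooth} with
$$
\gamma=\frac{n-\alpha(4\alpha-1)}{2\alpha},
$$
and this exponent cannot be lowered.
\end{corollary}

Theorem~\ref{thm:rough} contains both main theorems of \cite{EGG} and lowers their decay requirement to $\beta>2\alpha$. For $n\ge4$ it also widens the range of orders in \eqref{D0} from $\alpha\ge\frac{n+1}4$ to the optimal range $\alpha\ge\frac18(1+\sqrt{1+16n})$. It was suggested in \cite{EGG} that smoothness becomes necessary once $n>4\alpha-1$. Theorem~\ref{thm:sharp} confirms this for $\sigma=\frac n2$, but for \eqref{D0} the threshold is quadratic in $\alpha$.

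Several consequences appear to be new for integer orders as well. The operator $\Delta^2+V$ satisfies \eqref{D0} with no smoothness for $8\le n\le14$. For $-\Delta+V$, the Goldberg--Visan exponent $\frac{n-3}2$ is attained in every even dimension $n\ge4$; in odd dimensions this is due to \cite{EG,CHHZ}. For integer $\alpha$ and $n<4\alpha$, Theorem~\ref{thm:rough} adds nothing to \cite{BG,EGGcrit}. We do not treat $\alpha<\frac34$, and we do not claim that the decay assumed in Theorem~\ref{thm:smooth} is optimal.

When $n>4\alpha-1$ the free resolvent kernel grows with the energy, so pointwise estimates lose at each step of the Born series. We use $L^2$ estimates, which gain at each step. For Theorem~\ref{thm:rough} the potential is switched on one dyadic shell at a time. In units of the wavelength, a shell of radius $R$ has strength $R^{1-2\alpha}$. Passing from $L^2$ to the Wiener algebra in the spectral parameter costs $R^{1/2}$, which is affordable when $\alpha\ge\frac34$. For Theorem~\ref{thm:smooth} we use that a slowly oscillating potential can only change the momentum of a wave slightly. This confines both ends of a Born term to a small set of frequencies.

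Several ingredients are borrowed. The comparison of the fractional resolvent with that of $-\Delta$ is from \cite{EGG}, and the spaces $B,B^*$ are those of Agmon and H\"ormander \cite{AH}. Wiener norms in the spectral parameter are used in \cite{G,BG,EGGcrit}. Plane wave expansion of the potential goes back to \cite{JSS}, and smooth approximation of H\"older potentials appears in \cite{CCV}. Integration by parts against the phase $|z-x|+|z-y|$ is used in \cite{EG}. The proof of Theorem~\ref{thm:sharp} follows the scheme of \cite{GV,EGGcounter}, which concern integer $\alpha$ and $\sigma=\frac n2$.

Section~\ref{sec:res} contains the resolvent estimates and the reduction to unit frequency. The three theorems are proved in Sections~\ref{sec:rough}, \ref{sec:smooth} and~\ref{sec:sharp}.

\section{Resolvent estimates}\label{sec:res}

From now on $\frac34\le\alpha<\frac n2$, and $\mu$ ranges over $\II=[\frac14,4]$. The letter $M$ denotes an arbitrarily large exponent, and $L^{2,s}=\la x\ra^{-s}L^2$. Fix a real radial $\chi\in C_c^\infty(\R^n\setminus\{0\})$ with $\chi=1$ for $\frac18\le|\xi|\le8$. Write
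$$
\mR_0^\pm(\mu)=(H_0-\mu^{2\alpha}\mp i0)^{-1}=P^\pm(\mu)+Q(\mu),\qquad P^\pm=\chi(D)\mR_0^\pm,\qquad \mE=P^+-P^-.
$$
The operator $Q$ does not depend on the sign. We identify convolution operators with their kernels. The first proposition restates the analysis of \cite[Section 2]{EGG} in the form we need.

\begin{prop}\label{prop:kernel}
We have $P^\pm(\mu)(x)=e^{\pm i\mu|x|}b_\pm(\mu,|x|)$, and for all $j,k\ge0$,
$$
|\partial_\mu^j\partial_r^kb_\pm(\mu,r)|\les\la r\ra^{-\frac{n-1}2-k},\qquad
|\partial_\mu^jQ(\mu)(x)|\les q(x):=|x|^{2\alpha-n}\la x\ra^{-4\alpha}.
$$
For some $c_+\ne0$ and all $r\ge1$, the difference $b_+-c_+\mu^{\frac{n+1}2-2\alpha}r^{-\frac{n-1}2}$ obeys the bounds for $b_+$ with an extra factor $r^{-1}$. For some $0<\eps_0<n-2\alpha$,
\begin{equation}\label{nearG}
|\mR_0^\pm(\mu)(x)-G_0(x)|\les1+|x|^{2\alpha-n+\eps_0}.
\end{equation}
\end{prop}

Let $\Omega_0=\{|x|\le1\}$ and $\Omega_j=\{2^{j-1}<|x|\le2^j\}$ for $j\ge1$, and set
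$$
\|f\|_B=\sum_j2^{j/2}\|f\|_{L^2(\Omega_j)},\qquad\|g\|_{B^*}=\sup_j2^{-j/2}\|g\|_{L^2(\Omega_j)}.
$$
Let $\mM$ be the space of finite complex measures and $X=\mM+B$. Let $Y$ be the space of Borel functions with $\sup|g|+\|g\|_{B^*}<\infty$. The bilinear pairing $\la f,g\ra=\int gf$ is bounded on $X\times Y$. Multiplication by the indicator of $\{|x|\le R\}$ is denoted by $Z_R$.

For a smooth function $f$ of $\mu\in\II$, we write
$$
f\in O_R(A;\mathcal Z)\qquad\text{if}\qquad\|\partial_\mu^jf\|_{\mathcal Z}\le C_jAR^j\quad\text{for all }j\ge0.
$$
When $f$ takes values in a Banach space $\mathcal Z$, a supremum over $\mu$ is understood. The constants $C_j$ never depend on scales or on points of $\R^n$.

\begin{prop}\label{prop:XY}
The operators $P^\pm(\mu):X\to Y$ are uniformly bounded. For $R\ge1$ and $y\in\R^n$,
\begin{align}
e^{\mp i\mu|x|}P^\pm Z_R,\ \ Z_RP^\pm Z_R&\in O_R(1;\mB(X,Y)),\label{PZ}\\
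e^{\mp i\mu|y|}Z_RP^\pm\delta_y&\in O_R\big(\la y/R\ra^{-\frac{n-1}2};Y\big).\label{Pdelta}
\end{align}
\end{prop}

For $N\in2^\Z$ let $V_N(x)=N^{-2\alpha}V(x/N)$, so that $[V_N]_{2\alpha}=[V]_{2\alpha}$.

\begin{prop}\label{prop:inv}
Let $V$ be bounded with $[V]_{2\alpha}<\infty$, and assume \eqref{S}. Then $1+V_N\mR_0^\pm(\mu)$ is invertible on $X$, and its inverse is bounded uniformly in $N\in2^\Z$ and $\mu\in\II$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
The symbol of
\begin{equation}\label{compare}
P^\pm(\mu)-\alpha^{-1}\mu^{2-2\alpha}(-\Delta-\mu^2\mp i0)^{-1}
\end{equation}
has a removable singularity at $|\xi|=\mu$. It is a smooth symbol of order $-2$ depending smoothly on $\mu$. Its kernel therefore decays rapidly, with all derivatives, on $|x|\ge1$. The claims about $b_\pm$ for $r\ge1$ now follow from the asymptotics of Hankel functions. For $r\le1$ they hold because $P^\pm(\mu)(x)$ is radial and smooth in $(\mu,x)$, its symbol being compactly supported.

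The symbol of $\partial_\mu^jQ$ is the sum of a $C_c^\infty$ function, a compactly supported function whose $k$th derivatives are $O(|\xi|^{2\alpha-k})$, and a smooth symbol of order $-2\alpha$. By dyadic decomposition (see \cite[Lemmas 2.4 and 2.5]{EGG}), the first two kernels are $O(\la x\ra^{-n-2\alpha})$ and the third is $O(|x|^{2\alpha-n}\la x\ra^{-M})$. Finally, the symbol of $Q-G_0$ is an integrable function plus a smooth symbol of order $-4\alpha$. This gives \eqref{nearG} for any $\eps_0<\min(2\alpha,n-2\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:XY}]
Let $k(x)=e^{\pm i\mu|x|}b(|x|)$, where $b$ is $b_\pm$ or one of its $\mu$-derivatives. The translates of $\la x\ra^{-\frac{n-1}2}$ are bounded in $Y$. So the size of $k$ alone shows that convolution with $k$ maps $\mM$ to $Y$ and $B$ to bounded functions.

For the bound $B\to B^*$, split $k$ smoothly into dyadic pieces $k_\rho$ supported in $|x|\approx\rho$, with $k_1$ supported in $|x|\le2$. We claim that for $R_1,R_2\ge1$,
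\begin{equation}\label{krho}
\|Z_{R_1}(k_\rho*Z_{R_2}f)\|_2\les\big(\min(\rho,R_1)\min(\rho,R_2)\big)^{1/2}\|f\|_2.
\end{equation}
This is clear for $\rho=1$. Otherwise, after a finite angular partition and a rotation, we may assume $x_1\approx\rho$ on the support of $k_\rho$. The Hessian of $|x|$ in the other variables $x'$ is then definite and of size $\rho^{-1}$. By stationary phase, the Fourier transform of $k_\rho$ in $x'$ is $O(1)$. Plancherel's theorem in $x'$ and Schur's test in $x_1$ give \eqref{krho}.

Now sum over $\rho$. Between $\Omega_j$ and $\Omega_i$, only $\rho\les2^i$ occur if $|i-j|\le2$, and only boundedly many $\rho$ occur otherwise. Hence convolution with $k$ has norm $O(2^{(i+j)/2})$ from $L^2(\Omega_j)$ to $L^2(\Omega_i)$. This is the bound $B\to B^*$.

Differentiating $e^{\mp i\mu|x|}P^\pm(\mu)(x-y)$ in $\mu$ produces kernels $e^{\mp i\mu|x|}k(x-y)(|x-y|-|x|)^p$, with $p$ at most the number of derivatives. For $|y|\le R$ the last factor is $O(R^p)$, so only the $L^2$ bounds need attention. Let $x\in\Omega_i$.
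\begin{itemize}
\item If $2^i\le8R$, expand the power. Each factor $|x|$ costs $O(R)$, and each factor $|x-y|$ multiplies $k_\rho$ by a symbol of size $\rho\les R$.
\item If $2^i>8R$, then $(|x-y|-|x|)/R$ is a smooth function of $(x/2^i,y/R)$ with bounded derivatives. A Fourier series writes it as an absolutely convergent sum of products of bounded functions of $x$ and of $y$.
\end{itemize}
In both cases the $L^2$ bound is multiplied by $O(R^p)$. This proves the first claim in \eqref{PZ}, and the second follows by the Leibniz rule.

For $|y|\le2R$, \eqref{Pdelta} follows from \eqref{PZ}. For $|y|>2R$ the $j$th derivative is pointwise $O(R^j|y|^{-\frac{n-1}2})$, and $\|Z_R1\|_Y\les R^{\frac{n-1}2}$.
\end{proof}

The proof of Proposition~\ref{prop:inv} uses the following bounds. Sums over $L$ are always dyadic.

\begin{lemma}\label{lem:mult}
For a bounded Borel function $W$ and $j\ge0$,
\begin{gather}
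\|W\|_{Y\to X}+\|W\partial_\mu^jQ\|_{X\to X}\les[W]_{2\alpha},\label{mult1}\\
\|W\|_{Y\to X}\les\|W\|_\infty+\sum_{L\ge1}LW^*(L),\qquad\|W\partial_\mu^jQ\|_{X\to X}\les\|W\|_\infty.\label{mult2}
\end{gather}
A sufficiently high power of $WQ$ maps $X$ into $L^2\cap L^\infty$.
\end{lemma}

\begin{proof}
For $g\in Y$, place $Z_1Wg$ in $L^1$ and the rest in $B$. This gives
$$
\|W\|_{Y\to X}\les\|W\|_{L^1(\Omega_0)}+\sum_{L\ge1}LW^*(L),
$$
and both bounds for $W$ follow since $1<2\alpha<n$. Translation by $h$ has norm $O(\la h\ra^{1/2})$ on $B$, and $\la x\ra q\in L^1$. So convolution with $q$ is bounded on $B$ and from $\mM$ to $L^1$, which completes \eqref{mult2}.

Next,
\begin{equation}\label{kato}
\sup_y\int_{L<|x|\le2L}|W(x)||x-y|^{s-n}\,dx\les L^sW^*(L),\qquad0<s\le n.
\end{equation}
With $s=2\alpha$ this proves the bound for $W\partial_\mu^jQf$ in \eqref{mult1} when $f\in\mM$. If $f\in B$, then $Z_2f\in\mM$, so we may assume $Z_2f=0$. Then $q*|f|$ is bounded on $\Omega_0$ and lies in $B$, while $\|W\|_{L^1(\Omega_0)}+W^*(1)\les[W]_{2\alpha}$. This proves \eqref{mult1}.

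The last claim is Young's inequality, since $q\in L^1\cap L^p$ for some $p>1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
Let $\Gamma(\mu)=V_N\mR_0^\pm(\mu)$. By \eqref{mult2}, for dyadic $R\ge1$,
\begin{equation}\label{tail}
\|(1-Z_R)\Gamma\|_{X\to X}\les R^{1-2\alpha}\sum_{L\ge R/N}L^{2\alpha}V^*(L).
\end{equation}

\emph{Large $N$.} For $N\ge1$, \eqref{mult2} gives $\|\Gamma\|\les N^{1-2\alpha}(\|V\|_\infty+[V]_1)$. A Neumann series applies once $N$ is large.

\emph{Fixed $N$.} The operator $Z_RV_NP^\pm$ is compact by the Arzel\`a--Ascoli theorem, since $P^\pm f$ is bounded and band-limited. So is $Z_RV_NQ$, as one sees by approximating the kernel of $Q$ in $L^1(\la x\ra dx)$ by test functions. By \eqref{tail}, $\Gamma$ is compact.

Suppose $f+\Gamma f=0$. Iterating $f=-V_NP^\pm f-V_NQf$ and using Lemma~\ref{lem:mult} gives $f\in L^2$. Hence $\psi=\mR_0^\pm f\in B^*$. Since $|V|\les\la x\ra^{-3/2}$, we get $f=-V_N\psi\in L^{2,s}$ for all $s<1$. The number $\int\psi\bar f=-\int V_N|\psi|^2$ is real, so $\hat f$ vanishes on the sphere $|\xi|=\mu$.

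Agmon's theorem \cite[Theorem 3.2]{Ag} states that if $f\in L^{2,s}$ with $s>\frac12$, and $\hat f$ vanishes on this sphere, then $(-\Delta-\mu^2\mp i0)^{-1}f\in L^{2,s-1}$. Both $Q$ and \eqref{compare} are bounded on $L^2$, so $\psi\in L^{2,s-1}$ for all $s<1$. Then $f\in L^{2,1}$, and a second application gives $\psi\in L^2$. As $(H_0+V_N)\psi=\mu^{2\alpha}\psi$, hypothesis \eqref{S} forces $\psi=0$ and $f=0$. By the Fredholm alternative, $1+\Gamma(\mu)$ is invertible.

If the inverses were unbounded in $\mu$, there would be unit vectors $f_k$ and $\mu_k\to\mu$ with $(1+\Gamma(\mu_k))f_k\to0$. By \eqref{tail}, $\limsup_k\|(1-Z_R)f_k\|\les R^{1-2\alpha}$. Also $Z_R\Gamma Z_R$ is norm continuous in $\mu$ by \eqref{PZ}. Letting $R\to\infty$, we find $(1+\Gamma(\mu))f_k\to0$, a contradiction.

\emph{Small $N$.} We first show that $1+VG_0$ is invertible on $\mM$. By \eqref{kato}, $VG_0$ is a norm limit of operators in which $V$ has compact support and the kernel $G_0$ is replaced by a bounded Lipschitz truncation. So it is compact.

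Suppose $f\in\mM$ and $f+VG_0f=0$. Split the kernel $G_0$ into a bounded function and a function in $L^1\cap L^p$, $p>1$. Iterating the equation gives $f\in L^1\cap L^\infty$. Thus $\psi=G_0f$ is bounded, and $\int|V||\psi|^2=\int|f||\psi|<\infty$. The function $(\sgn V)v\psi$ is then in $L^2$ and is annihilated by $\sgn V+vG_0v$. It vanishes by \eqref{S}, so $f=0$. This proves invertibility. By scaling, $(1+V_NG_0)^{-1}$ has the same norm on $\mM$ for every $N$.

By \eqref{nearG} and \eqref{kato},
$$
\|Z_1\Gamma-V_NG_0\|_{\mM\to\mM}\les\sum_L\min(1,NL)^{\eps_0}L^{2\alpha}V^*(L)\to0\qquad\text{as }N\to0.
$$
So for small $N$ the operator $1+Z_1\Gamma$ has a uniformly bounded inverse $S'$ on $\mM$. Since $Z_1\Gamma:X\to\mM$ is uniformly bounded by \eqref{mult1}, the operator $1-S'Z_1\Gamma$ is a uniformly bounded inverse on $X$. Finally $\|\Gamma-Z_1\Gamma\|_{X\to X}\to0$ by \eqref{tail}.
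\end{proof}

\subsection{Reduction to unit frequency}
By complex conjugation it suffices to consider $t>0$. Fix a smooth $\phi_0\ge0$ supported in $[\frac12,2]$ with $\sum_N\phi_0(\lambda/N)=1$ for $\lambda>0$. Under the hypotheses of Proposition~\ref{prop:inv}, define for each $N$
$$
u^\pm(y)=(1+V_N\mR_0^\pm(\mu))^{-1}\delta_y,\qquad E(\mu;x,y)=\la u^+(x),\mE u^-(y)\ra.
$$
The function $E$ is uniformly bounded. It is continuous in $(x,y)$, because $y\mapsto V_N\mR_0^\pm\delta_y$ is continuous into $X$.

We use the limiting absorption principle of \cite{ZHZ}; see also \cite[Section 2]{EGG}. It states that if $|V|\les\la x\ra^{-\beta}$ with $\beta>1$, and $H$ has no positive eigenvalues, then the resolvent of $H$ has boundary values on $(0,\infty)$ as a map $L^{2,s}\to L^{2,-s}$ for $s>\frac12$, with locally uniform bounds. By the resolvent identity, the jump of the resolvent of $H_0+V_N$ at $\mu^{2\alpha}$ is
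$$
(1+\mR_0^+V_N)^{-1}\mE(1+V_N\mR_0^-)^{-1}.
$$
Since $L^{2,s}\subset X$, this operator has kernel $E$. By Stone's formula and scaling, the kernel of $t^\sigma H^{\sigma-\frac n{2\alpha}}e^{-itH}\phi_0(H^{\frac1{2\alpha}}/N)P_{ac}(H)$ at $(x_0,y_0)$ is $\tau^\sigma I_N$, where
\begin{equation}\label{IN}
I_N=\int e^{-i\tau\mu^{2\alpha}}\phi(\mu)E(\mu;x,y)\,d\mu,\qquad\tau=tN^{2\alpha},\quad x=Nx_0,\quad y=Ny_0,
\end{equation}
and $\phi(\mu)=\frac\alpha{\pi i}\mu^{2\alpha\sigma-n+2\alpha-1}\phi_0(\mu)$. The terms with $\tau<1$ have a bounded sum. Therefore \eqref{D} follows from
\begin{equation}\label{goal}
\sup_{t,x_0,y_0}\ \sum_{N:\,\tau\ge1}\tau^\sigma|I_N|<\infty.
\end{equation}

Write $d\sim\tau$ if $C^{-1}\le d/\tau\le C$ for a suitably large constant $C$. Van der Corput's lemma and integration by parts give, for $\tau\ge1$ and $d\in\R$,
\begin{equation}\label{vdc}
\Big|\int e^{-i\tau\mu^{2\alpha}+i\mu d}\phi(\mu)\,d\mu\Big|\les\tau^{-1/2}\one_{d\sim\tau}+(\tau+|d|)^{-M}.
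\end{equation}
The constant depends on finitely many derivatives of $\phi$. Since $\tau/N=tN^{2\alpha-1}$ runs through a geometric progression,
\begin{equation}\label{lac}
\sum_{N:\,\tau\ge1}\big(\tau^{-1}+\one_{Nd_0\sim\tau}\big)\les1\qquad\text{uniformly in }t>0\text{ and }d_0\in\R.
\end{equation}

\section{Proof of Theorem~\ref{thm:rough}}\label{sec:rough}

We prove a slightly more general statement, which also covers the bounded energies in Theorem~\ref{thm:smooth}.

\begin{prop}\label{prop:rough}
Let $\frac12<\sigma\le\frac n2$ and $a=\max(2\alpha,\sigma+\frac12)$. Suppose that $V$ is bounded, $[V]_a<\infty$, and \eqref{S} holds. Then for any smooth $\phi$ supported in $[\frac12,2]$,
$$
\sup_{t,x_0,y_0}\ \sum_{N:\,\tau\ge1}\la N\ra^{2\alpha-a}\tau^\sigma|I_N|<\infty.
$$
\end{prop}

For $\sigma=\min(\frac n2,2\alpha-\frac12)\ge1$ we have $a=2\alpha$, and the proposition gives \eqref{goal}. Since $\tau\ge1$ and $\phi$ is arbitrary, \eqref{goal} follows for all smaller $\sigma$ too. So the proposition implies Theorem~\ref{thm:rough}.

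Fix $N$ and put
$$
V^l=Z_{2^l}V_N,\qquad W_l=V^{l+1}-V^l,\qquad\omega_l=N^{-2\alpha}V^*(2^l/N).
$$
Then $|W_l|\le\omega_l$ and $\sum_l2^{2\alpha l}\omega_l=[V]_{2\alpha}$. By Proposition~\ref{prop:inv} and \eqref{tail}, there is an $l_0\ge1$, independent of $N$, such that the operators
$$
S_l^\pm=(1+V^l\mR_0^\pm)^{-1},\qquad l\ge l_0,
$$
are uniformly bounded on $X$. Let $u_l^\pm(y)=S_l^\pm\delta_y$ and $E_l=\la u_l^+(x),\mE u_l^-(y)\ra$. By \eqref{tail}, $E_l\to E$ uniformly.

To keep track of phases, let $\mO_R^y(A;\mathcal Z)$ denote the class of sums
$$
\sum_{d\in\{0,|y|,-|y|\}}e^{i\mu d}\la d/R\ra^{-\frac{n-1}2}f_d,\qquad f_d\in O_R(A;\mathcal Z).
$$
Define $\mO_R^{x,y}$ in the same way, with $d$ ranging over
$$
\mathcal D=\{\pm|x-y|\}\cup\{\kappa_1|x|+\kappa_2|y|:\ \kappa_1,\kappa_2\in\{0,1,-1\}\}.
$$
Since $\la d+d'\ra\les\la d\ra\la d'\ra$, a bounded bilinear map sends $\mO_R^x(A)\times\mO_R^y(A')$ into $\mO_R^{x,y}(AA')$.

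In the next three lemmas, $l\ge l_0$, $R=2^l$ and $j\in\{l,l+1\}$.

\begin{lemma}\label{lem:u}
Let $u=u_j^\pm(y)$, and let $P$ be either $P^+$ or $P^-$. Then $S_j^\pm Z_{2R}=Z_{2R}S_j^\pm Z_{2R}\in O_R(1;\mB(X))$, and
\begin{gather*}
u-\delta_y\in\mO_R^y(1;X),\qquad Z_{2R}Pu\in\mO_R^y(1;Y),\qquad W_lQu\in\mO_R^y(\omega_l;X),\\
u_{l+1}^\pm(y)-u_l^\pm(y)\in\mO_R^y(R\omega_l;X).
\end{gather*}
Both differences are supported in $\{|z|\le2R\}$.
\end{lemma}

\begin{proof}
We omit the signs. Since $S_j=1-V^j\mR_0S_j$, the operator $S_j$ preserves the range of $Z_{2R}$. On that range it is the inverse of $1+V^j\mR_0Z_{2R}$, which lies in $O_R(1;\mB(X))$ by \eqref{PZ} and \eqref{mult1}. Differentiating the inverse gives the first claim.

Next, $u-\delta_y=-S_jV^j\mR_0\delta_y$, and $V^j\mR_0\delta_y\in\mO_R^y(1;X)$ by \eqref{Pdelta} and \eqref{mult1}. This gives the claim for $u-\delta_y$. Those for $Z_{2R}Pu$ and $W_lQu$ follow from Proposition~\ref{prop:XY} and \eqref{mult2}. Finally,
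\begin{equation}\label{udiff}
u_{l+1}-u_l=-S_{l+1}W_l\mR_0u_l=-S_lW_l\mR_0u_{l+1},
\end{equation}
and $\|W_l\|_{Y\to X}\les R\omega_l$ by \eqref{mult2}.
\end{proof}

Let $\mA$ be the Banach algebra of restrictions to $\II$ of Fourier transforms of finite measures on $\R$, with the quotient norm. We have $\|e^{i\mu d}\|_\mA\le1$ for all real $d$. We also have the classical inequality
\begin{equation}\label{carlson}
\|f\|_\mA\les r^{1/2}\|f\|_{L^2(\II)}+r^{-1/2}\|f'\|_{L^2(\II)},\qquad r\ge1.
\end{equation}
To see it, extend $f$ by reflection and a cutoff, and apply Cauchy--Schwarz with the weight $\la\rho/r\ra$ to its Fourier transform. For functions of $(\mu,z)$, let $\mL_R$ denote the norm of $L^2(\{|z|\le2R\};\mA)$. The following lemma is the main step.

\begin{lemma}\label{lem:wiener}
We have $P^\pm u_j^\pm(y)\in\mO_R^y(R^{1/2};\mL_R)$.
\end{lemma}

\begin{proof}
Decompose
$$
u_j=\delta_y+(u_{l_0}-\delta_y)+\sum_{l_0\le p<j}(u_{p+1}-u_p).
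$$
For $|z|\le2R$, the $k$th $\mu$-derivative of $e^{\mp i\mu|y|}P^\pm(\mu)(z-y)$ has $\mA$ norm $O(R^k\la z-y\ra^{-\frac{n-1}2})$. The $L^2$ norm of $\la z-y\ra^{-\frac{n-1}2}$ over this ball is $O(R^{1/2}\la y/R\ra^{-\frac{n-1}2})$. This handles $\delta_y$.

By Lemma~\ref{lem:u}, each other term lies in $\mO_r^y(A;X)$ and is supported in $\{|z|\le2r\}$, where $(r,A)=(2^{l_0},1)$ or $(2^p,2^p\omega_p)$. In all cases $r\le R$. Let $f=Z_{2r}f\in O_r(A;X)$ be one of its components. By \eqref{PZ}, the function $g=e^{\mp i\mu|z|}P^\pm f$ lies in $O_r(A;Y)$. Hence
$$
\|\partial_\mu^kg\|_{L^2(\II\times\{|z|\le2R\})}\les Ar^kR^{1/2}.
$$
Applying \eqref{carlson} for each $z$ gives $g\in O_r(Ar^{1/2}R^{1/2};\mL_R)$. Restoring the phase, we get $P^\pm f\in O_R(Ar^{1/2}R^{1/2};\mL_R)$.

Since $\la d/r\ra\ge\la d/R\ra$, it remains to sum the factors $Ar^{1/2}$. Their sum is at most
$$
2^{l_0/2}+\sum_{p\ge0}2^{3p/2}\omega_p\le2^{l_0/2}+[V]_{2\alpha},
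$$
because $2\alpha\ge\frac32$.
\end{proof}

\begin{lemma}\label{lem:shell}
We have $E_{l_0}\in\mO_1^{x,y}(1;\mA)$ and $E_{l+1}-E_l\in\mO_R^{x,y}(R\omega_l;\mA)$.
\end{lemma}

\begin{proof}
By \eqref{carlson},
\begin{equation}\label{cheap}
O_R(A;\mathbb C)\subset O_R(AR^{1/2};\mA).
\end{equation}
Since $2^{l_0}\les1$, the first claim follows from Proposition~\ref{prop:kernel}, \eqref{Pdelta}, Lemma~\ref{lem:u} and the formula
$$
E_{l_0}=\mE(x-y)+\la u_{l_0}^-(y)-\delta_y,\mE\delta_x\ra+\la u_{l_0}^+(x)-\delta_x,\mE u_{l_0}^-(y)\ra.
$$

By \eqref{udiff} and the symmetry of $\mE$,
$$
E_{l+1}-E_l=-\la S_{l+1}^+W_l\mR_0^+u_l^+(x),\mE u_{l+1}^-(y)\ra-\la S_l^-W_l\mR_0^-u_{l+1}^-(y),\mE u_l^+(x)\ra.
$$
Split each displayed $\mR_0^\pm$ as $P^\pm+Q$. By Lemma~\ref{lem:u}, the terms containing $Q$ lie in $\mO_R^{x,y}(\omega_l;\mathbb C)$. This is sufficient by \eqref{cheap}.

For the other terms we use the identity
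\begin{equation}\label{transpose}
\la S_j^\mp g,\mE u_j^\pm\ra=\la g,\mR_0^+u_j^+-\mR_0^-u_j^-\ra,
\end{equation}
valid for bounded, compactly supported $g$. To prove it, let $\psi=\mR_0^+u_j^+-\mR_0^-u_j^-$. Then $V^j\psi=u_j^--u_j^+$, so $(1+\mR_0^\mp V^j)\psi=\mE u_j^\pm$. The function $h=S_j^\mp g$ has compact support. It is bounded, as one sees by iterating $h=g-V^jP^\mp h-V^jQh$. Pairing with $h$ and using Fubini's theorem gives \eqref{transpose}.

Apply \eqref{transpose} with $g=W_lP^+u_l^+(x)$ and with $g=W_lP^-u_{l+1}^-(y)$, and split the resolvents again. Suppressing signs and indices, and up to exchanging $x$ and $y$, we obtain terms of the two forms
$$
\la W_lQu(y),Z_{2R}Pu(x)\ra,\qquad\int W_l(z)\,[Pu(x)](z)\,[Pu(y)](z)\,dz.
$$
Here each $P$ has the same sign as the $u$ on which it acts. The first form again lies in $\mO_R^{x,y}(\omega_l;\mathbb C)$. For the second, use Lemma~\ref{lem:wiener}, the algebra property of $\mA$, and Cauchy--Schwarz in $z$. The resulting size is $\omega_lR^{1/2}R^{1/2}$.
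\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rough}]
Let $f\in O_R(A;\mA)$ with $R\ge1$. After multiplying by a cutoff, we can write $f=\int e^{i\mu\rho}F(\rho)\,d\rho$ on $[\frac12,2]$, with $\int\la\rho/R\ra^M|F|\,d\rho\les A$. Apply \eqref{vdc} with $d+\rho$ in place of $d$. If $d+\rho\sim\tau$, then either $|\rho|\gtrsim\tau$ or $d\sim\tau$ with a larger constant. Hence
$$
\Big|\int e^{-i\tau\mu^{2\alpha}+i\mu d}\phi f\,d\mu\Big|\les A\tau^{-1/2}\big(\la\tau/R\ra^{-n}+\one_{d\sim\tau}\big).
$$
When $d\sim\tau$ we have $(\tau/R)^{\sigma-\frac12}\la d/R\ra^{-\frac{n-1}2}\les1$. So an element of $\mO_R^{x,y}(A;\mA)$ contributes at most a constant times
\begin{equation}\label{contrib}
AR^{\sigma-\frac12}\Big[(\tau/R)^{\sigma-\frac12}\la\tau/R\ra^{-n}+\sum_{d\in\mathcal D}\one_{d\sim\tau}\Big]
\end{equation}
to $\tau^\sigma|I_N|$.

Each $d\in\mathcal D$ is $N$ times a number that depends only on $x_0$ and $y_0$. By \eqref{lac}, the contributions of $E_{l_0}$ are summable in $N$. For $E_{l+1}-E_l$, put $L=2^l/N$. The factor in front of the bracket in \eqref{contrib} is
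$$
R^{\sigma+\frac12}\omega_l\le R^a\omega_l=N^{a-2\alpha}L^aV^*(L).
$$
For fixed $L$ we have $\tau/R=tN^{2\alpha-1}/L$, so the bracket has a uniformly bounded sum over $N$. Summing over $L$ then gives $O([V]_a)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:smooth}}\label{sec:smooth}

Here $n\ge2\sigma>4\alpha-1$, so $n\ge3$. We prove \eqref{goal} separately for large and for bounded $N$.

\subsection{High energy}

\begin{prop}\label{prop:high}
Under the hypotheses of Theorem~\ref{thm:smooth}, there is an $N_1\ge1$ such that the part of the sum in \eqref{goal} with $N\ge N_1$ is uniformly bounded.
\end{prop}

Put $W=V_N$, $w(x)=\la x/N\ra^{-1}$ and $C_V=\sup\la x\ra^\beta|V|$. Then $|W|\le C_VN^{-2\alpha}w^\beta$. For large $N$ the Neumann series for $u^\pm$ converge, and
\begin{equation}\label{born}
E=\sum_{k\ge0}(-1)^k\big[\mR_0^+(W\mR_0^+)^k-\mR_0^-(W\mR_0^-)^k\big].
\end{equation}
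Substitute $\mR_0^\pm=P^\pm+Q$. The products containing only $Q$ cancel. What is left of the $k$th term is a signed sum of fewer than $2^{k+2}$ \emph{words}
$$
(QW)^{k_1}\,\mathcal C\,(WQ)^{k_2}.
$$
The \emph{core} $\mathcal C$ either is $P^\pm$, or is a longer product that begins and ends with $P^\pm$. All factors $P^\pm$ in a word have the same sign.

We pass to time variables. Let $U(t)=\chi(D)e^{-itH_0}$. Its kernel is $O(\la t\ra^{-n/2})$, and it is $O((\la t\ra+|x|)^{-M})$ unless $|x|\approx|t|$. For $\mu\in[\frac12,2]$,
$$
P^\pm(\mu)=\pm i\int_0^\infty e^{\pm it\mu^{2\alpha}}U(\pm t)\,dt,\qquad Q(\mu)=\int_\R e^{is\mu^{2\alpha}}Q_s\,ds.
$$
Here $Q_s$ is the Fourier transform of $Q$ in the variable $\mu^{2\alpha}$, taken after a smooth cutoff to $\II$. Thus $|Q_s(x)|\les\la s\ra^{-M}q(x)$. All derivatives of the symbol of $Q_s$ are $O(\la s\ra^{-M})$ on compact subsets of $\R^n\setminus\{0\}$.

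Insert these formulas in a word with $k$ potentials and $m+1$ factors $P^\pm$. All integrals converge absolutely, because $\int|U(t)(x)|\,dt\les\la x\ra^{1-n/2}$ and $\beta>\frac n2+1$. Let $F(T,s)$ be the kernel obtained by fixing the times $s_i$ of the factors $Q$ and integrating the other times over the simplex $t_0+\dots+t_m=T$. Up to a unimodular constant, the word contributes
$$
\int\!\!\int_0^\infty\tilde\phi\Big(\tau\mp T-\sum s_i\Big)F(T,s)\,dT\,ds
$$
to $I_N$, where $\tilde\phi(\tau)=\int e^{-i\tau\mu^{2\alpha}}\phi\,d\mu$ is a Schwartz function. Consequently,
\begin{equation}\label{transfer}
|F(T,s)|\le A\la T\ra^{-\sigma}\prod_i\la s_i\ra^{-\sigma-2}\quad\Longrightarrow\quad\text{the contribution is at most }C^{k+1}A\la\tau\ra^{-\sigma}.
\end{equation}
Every estimate below carries the factors $\la s_i\ra^{-M}$, and we suppress them. Each outer factor $WQ_s$ has norm $O(C_VN^{-2\alpha})$ on $\mM$. So it is enough to bound the kernel $F_{\mathcal C}(T)$ of the core, uniformly in $x$ and $y$.

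\begin{lemma}\label{lem:L2}
Consider a core with $k\ge1$ potentials, and replace them by functions $W_i$ with $|W_i|\le A_iw^\beta$. Let $0<\theta\le1$. Let $h_1,h_2$ be multipliers with $\|\check h_i\|_\mM\les1$ and $\|\chi h_i\|_2\les\theta^{n/2}$. Then the kernel of $h_1(D)F_{\mathcal C}(T)h_2(D)$ is bounded by
$$
C^k\,\theta^{n-1}\la\theta T/N\ra^{-n/2}\prod_{i=1}^k(NA_i).
$$
\end{lemma}

\begin{proof}
Choose $1<b_1<\frac n2<b_2$ with $b_1+b_2\le\beta$. For $b\in\{b_1,b_2\}$ we claim that
\begin{equation}\label{local}
\|w^bU(t)w^b\|_{2\to2}\les\la t/N\ra^{-b},\qquad
\|w^bU(t)h_i(\pm D)\delta_y\|_2\les\theta^{n/2}\la\theta t/N\ra^{-\min(b,n/2)}.
\end{equation}
For the first bound we may assume $|t|\ge N$. The kernel of $U(t)$ is $O(|t|^{-M})$ when both points lie in $\{|x|\le c|t|\}$, and $w\les N/|t|$ outside this ball. For the second, $U(t)h_i(\pm D)\delta_y$ has $L^2$ norm $O(\theta^{n/2})$ and supremum $O(|t|^{-n/2})$. When $\theta|t|\ge N$, use the supremum on $\{|x|\le\theta|t|\}$ and the $L^2$ norm elsewhere. This proves \eqref{local}.

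We have $1\le m\le k$. Divide the simplex according to which $t_j$ is largest; that one is at least $T/(m+1)$. Attach the weight $w^{b_2}$ to its propagator and $w^{b_1}$ to the others. The potentials between consecutive propagators absorb the reciprocal weights, since $b_1+b_2\le\beta$, and each $Q_s$ is bounded on $L^2$.

Now integrate over the other $m$ times. An interior time gives a factor $O(N)$. An end time gives
$$
\ell:=\int_0^T\la\theta t/N\ra^{-b_1}dt\les\frac T{\la\theta T/N\ra}\le\min\Big(\frac N\theta,\ N\frac{\la T/N\ra^{n/2}}{\la\theta T/N\ra^{n/2}}\Big).
$$
Apart from $C^k\prod A_i$, the result is $\theta^n\la\theta T/N\ra^{-n/2}\ell N^{m-1}$ if the largest time is at an end. Otherwise it is at most $\theta^n\la T/N\ra^{-n/2}\ell^2N^{m-2}$. Both are $O(N^m\theta^{n-1}\la\theta T/N\ra^{-n/2})$.
\end{proof}

Take $\theta=1$ and $h_1=h_2=1$, and use $\la T/N\ra^{-n/2}\le N^\sigma\la T\ra^{-\sigma}$. By \eqref{transfer}, a word with $k\ge1$ potentials contributes to $\tau^\sigma|I_N|$ at most
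\begin{equation}\label{crude}
(CC_VN^{1-2\alpha})^kN^\sigma\ \text{ in general},\qquad(CC_VN^{-2\alpha})^k\ \text{ if its core is }P^\pm.
\end{equation}
These bounds hold for all $\tau>0$. They use no smoothness and remain valid for $\alpha=\frac34$. Fix $k_0\ge2$ with $k_0(2\alpha-1)\ge\sigma+1$. As soon as $C_VN^{1-2\alpha}$ is small,
\begin{equation}\label{borntail}
\text{the terms of \eqref{born} with $k\ge k_0$ contribute $O(N^{-1})$ to $\tau^\sigma|I_N|$.}
\end{equation}

We now use the smoothness of $V$. Let $\zeta\in C_c^\infty(B(0,1))$ equal $1$ on $B(0,\frac12)$, and put $W^\theta=\zeta(D/\theta)W$. For $\theta\ge1/N$ and $j\ge0$,
\begin{equation}\label{approx}
|W-W^\theta|\les N^{-2\alpha}(\theta N)^{-\gamma}w^\beta,\qquad
|\nabla^jW^\theta|\les N^{-2\alpha}\theta^j(\theta N)^{-\min(j,\gamma)}w^\beta.
\end{equation}
Indeed, $V(x+h)$ differs from its Taylor polynomial of degree $\lceil\gamma\rceil-1$ at $x$ by $O(|h|^\gamma\la h\ra^\beta\la x\ra^{-\beta})$, and $\zeta(D/\theta N)$ has a Schwartz kernel that reproduces polynomials.

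\begin{lemma}\label{lem:core}
For $N$ large, a core with $k$ potentials, $1\le k<k_0$, satisfies
$$
|F_{\mathcal C}(T)|\les N^{k(1-2\alpha)+2\alpha-\frac12}\la T\ra^{-\sigma}.
$$
\end{lemma}

\begin{proof}
Since $\alpha>\frac34$, we can fix $0<\eps\le\frac12$ with $1+n\eps\le2\alpha-\frac12$. Let
$$
\theta_0=N^\eps\max(T^{-1/2},N^{-1}),
$$
and let $c>0$ be a small constant chosen below. If $\theta_0\ge c$ and $N$ is large, then $T\les N^{2\eps}$. In that case Lemma~\ref{lem:L2} with $\theta=1$ gives the bound $N^{k(1-2\alpha)}\les N^{k(1-2\alpha)+n\eps}\la T\ra^{-n/2}$, which suffices. So assume $\theta_0<c$; in particular $T\ge1$.

\emph{Localization.} Let $\theta_0\le\theta\le c$. Suppose that the potentials $W_i$ in the core are $O(w^\beta)$ and have Fourier support in $B(0,\theta)$. We claim that, at any given $(x,y)$, multipliers $h_1,h_2$ as in Lemma~\ref{lem:L2} can be inserted with an error $O((TN)^{-M})$.

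Let $p(\xi)=|\xi|^{2\alpha}$. Its gradient is a homeomorphism of $\R^n$ and a diffeomorphism away from the origin. Define $\xi_0$ by $\pm T\nabla p(\xi_0)=x-y$, and let $h_2(\xi)=\zeta((\xi-\xi_0)/C_1\theta)$. Insert $1-h_2(D)$ on the right of the core, and expand each $W_i$ in plane waves. For fixed times and fixed plane waves, the kernel is a bounded multiple of
$$
\int e^{i\Psi(\xi)}a(\xi)(1-h_2(\xi))\,d\xi,\qquad\Psi(\xi)=(x-y)\cdot\xi\mp\sum_jt_jp(\xi+\eta_j).
$$
Here $|\eta_j|\le k\theta$. The amplitude $a$ is a product of translates of $\chi$ and of the symbols of the $Q_s$. It is supported in $\supp\chi$, and its derivatives are bounded if $c$ is small.

On $\supp\chi$ we have $|\nabla p(\xi)-\nabla p(\xi_0)|\gtrsim\min(1,|\xi-\xi_0|)$ and
$$
\nabla\Psi=\pm T\big(\nabla p(\xi_0)-\nabla p(\xi)\big)+O(T\theta).
$$
Choose $C_1$ large and then $c\le1/C_1$ small. Then $|\nabla\Psi|\gtrsim T\theta$ on the support of the integrand, while the higher derivatives of $\Psi$ are $O(T)$. Each integration by parts gains $(T\theta^2)^{-1}$, and
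$$
T\theta^2\ge N^{2\eps}\max(1,T/N^2)\ge(TN)^{\eps/2}.
$$
The remaining integrations cost at most $T^m\prod\|\widehat W_i\|_1$, and $\|\widehat W_i\|_1\les\|W_i\|_2\les N^{n/2}$. So the error is $O((TN)^{-M})$.

Once $h_2(D)$ is in place, all output frequencies lie within $(C_1+k)\theta$ of $\xi_0$. The multiplier $h_1(\xi)=\zeta\big((\xi-\xi_0)/(2(C_1+k)\theta)\big)$ can therefore be inserted on the left with no error. This proves the claim.

\emph{Summation.} Write $F[W']$ for $F_{\mathcal C}(T)$ with every potential equal to $W'$. Let $\theta_i=2^i\theta_0$, and choose $i_*$ with $\frac c2\le\theta_{i_*}<c$. Then
$$
F[W]=F[W^{\theta_0}]+\sum_{i=1}^{i_*}\big(F[W^{\theta_i}]-F[W^{\theta_{i-1}}]\big)+\big(F[W]-F[W^{\theta_{i_*}}]\big).
$$
By multilinearity, each difference is a sum of $k$ cores in which one potential is the corresponding difference of potentials. By \eqref{approx}, the claim and Lemma~\ref{lem:L2}, the $i$th difference is bounded, up to a negligible error, by
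$$
N^{k(1-2\alpha)}(\theta_iN)^{-\gamma}\theta_i^{n-1}(\theta_iT/N)^{-\sigma}=N^{k(1-2\alpha)+2\alpha-\frac12}\,\theta_i^{\,n-1-\sigma-\gamma}\,T^{-\sigma}.
$$
The exponent $n-1-\sigma-\gamma=(n-2\sigma)+(2\alpha-\frac32)$ is positive, so these bounds can be summed. There are only $O(\log N)$ error terms. The last difference obeys the same bound with $\theta_i$ replaced by $1$, by Lemma~\ref{lem:L2} without localization. For the first term, the claim and Lemma~\ref{lem:L2} give $N^{k(1-2\alpha)}$ times
$$
\theta_0^{n-1}\la\theta_0T/N\ra^{-n/2}\le N\min\big(\theta_0^n,(\theta_0N/T)^{n/2}\big)\le N^{1+n\eps}T^{-n/2}.
$$
This suffices by the choice of $\eps$.
\end{proof}

Lemma~\ref{lem:core} loses $N^{1/2}$ when $k=1$, so that case needs a separate argument.

\begin{lemma}\label{lem:first}
The contribution of $P^\pm WP^\pm$ to the sum in \eqref{goal} over $N\ge1$ is uniformly bounded.
\end{lemma}

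\begin{proof}
Let $\Phi(z)=|z-x|+|z-y|$, $r(z)=\min(|z-x|,|z-y|)$ and $\vartheta(z)=|\nabla\Phi(z)|$. The contribution to $I_N$ is, up to sign,
$$
J_N=\iint e^{-i\tau\mu^{2\alpha}\pm i\mu\Phi(z)}\phi(\mu)a(\mu,z)W(z)\,dz\,d\mu,\qquad
|\partial_\mu^i\nabla_z^ja|\les r^{-j}\big(\la r\ra\la\Phi\ra\big)^{-\frac{n-1}2}.
$$
Off the segment $[x,y]$, use the partition of unity
$$
\chi_{\rho,\theta}=\phi_0\Big(\frac{|z-x||z-y|}{\rho\,\Phi}\Big)\phi_0\Big(\frac\vartheta\theta\Big),\qquad\rho,\theta\in2^\Z.
$$
The supports have bounded overlap, and on them $r\approx\rho$ and $\vartheta\approx\theta\les1$. Since $|\nabla^{j+1}\Phi|\les r^{-j}$, we have on each support
$$
|\nabla^j\chi_{\rho,\theta}|+\theta\,|\nabla^j(\vartheta^{-2}\nabla\Phi)|\les(\theta\rho)^{-j}.
$$

Put $\kappa=\max((\theta N)^{-1},(\theta^2\rho)^{-1})$. If $\kappa\ge1$, leave the piece as it is. If $\kappa<1$, split $W=(W-W^\theta)+W^\theta$, and in the second part integrate by parts $\lceil\gamma\rceil$ times in $z$. By \eqref{approx}, the first part gains $\kappa^\gamma$, and a term with $j$ derivatives on $W^\theta$ gains
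$$
(\theta^2\rho)^{-(\lceil\gamma\rceil-j)}(\theta N)^{-\min(j,\gamma)}\le\kappa^\gamma.
$$
In all cases the piece keeps its phase and its support. Its new amplitude is bounded, with all $\mu$-derivatives, by a constant times $\kappa^\gamma N^{-2\alpha}w^\beta(\la r\ra\la\Phi\ra)^{-\frac{n-1}2}$.

Now apply \eqref{vdc} for each $z$. After multiplication by $\tau^\sigma$, its right side is at most $C\la\Phi\ra^{\sigma-\frac12}(\one_{\Phi\sim\tau}+\tau^{-1})$. Also $\la\Phi\ra^{\sigma-\frac n2}\la r\ra^{-\frac{n-1}2}\le r^{\sigma+\frac12-n}$. Therefore
$$
\tau^\sigma|J_N|\les N^{-2\alpha}\int(\one_{\Phi\sim\tau}+\tau^{-1})\,r^{\sigma+\frac12-n}\big[(\vartheta N)^{-\gamma}+(\vartheta^2r)^{-\gamma}\big]w^\beta\,dz.
$$
Substitute $z\mapsto Nz$. The powers of $N$ cancel because $\gamma=\sigma+\frac12-2\alpha$. By \eqref{lac}, applied for each $z$,
\begin{equation}\label{spatial}
\sum_{N\ge1:\,\tau\ge1}\tau^\sigma|J_N|\les\int\la z\ra^{-\beta}r^{\sigma+\frac12-n}\big[\vartheta^{-\gamma}+(\vartheta^2r)^{-\gamma}\big]\,dz,
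\end{equation}
where $r$ and $\vartheta$ now refer to the points $x_0,y_0$.

By symmetry, consider the region where $r=|z-x_0|$. Write $z-x_0=(z_1,z')$, with the first axis along a line containing $x_0$ and $y_0$. If $A_1,A_2$ are the angles at $x_0,y_0$ of the triangle $x_0y_0z$, then
$$
\vartheta=2\sin\tfrac{A_1+A_2}2\ge\sin A_1=|z'|/r.
$$
If $x_0=y_0$, then $\vartheta=2$ and the same bound holds. So the integrand in \eqref{spatial} is at most
$$
\la z\ra^{-\beta}r^{-\nu}\big(|z'|^{-\gamma}+|z'|^{-2\gamma}\big),\qquad\nu=n-\sigma-\tfrac12-\gamma>0.
$$

Let $s\in\{\gamma,2\gamma\}$. Then $s<n-1$ and $\nu+s\le n-2\alpha<n$. We can therefore write $\nu=\nu_1+\nu_2$ with $0\le\nu_1<1$ and $0\le\nu_2<n-1-s$. Using $r^{-\nu}\le|z_1|^{-\nu_1}|z'|^{-\nu_2}$, we see that the integral of $r^{-\nu}|z'|^{-s}$ over any ball of radius $L\ge1$ is $O(L^{n-\nu-s})=O(L^{\sigma+1/2})$. Since $\beta>\sigma+\frac12$, the integral in \eqref{spatial} is bounded uniformly in $x_0$ and $y_0$.
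\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
The term $k=0$ of \eqref{born} lies in $\mO_1^{x,y}(1;\mA)$, so \eqref{contrib} and \eqref{lac} apply to it. The terms with $k\ge k_0$ are covered by \eqref{borntail}. Words with core $P^\pm$ and $k\ge1$ are covered by \eqref{crude}, and the words $P^\pm WP^\pm$ by Lemma~\ref{lem:first}.

Every other word has $2\le k<k_0$ potentials, at least one of them in its core. By Lemma~\ref{lem:core} and \eqref{transfer}, its contribution to $\tau^\sigma|I_N|$ is at most a constant times
$$
N^{k(1-2\alpha)+2\alpha-\frac12}\le N^{\frac32-2\alpha}.
$$
This is summable over $N\ge1$ because $\alpha>\frac34$.
\end{proof}

\subsection{Low energy}
Since $\beta>\sigma+\frac12$, we have $[V]_{\sigma+1/2}<\infty$. Proposition~\ref{prop:rough} therefore bounds the part of \eqref{goal} with $N<N_1$. Together with Proposition~\ref{prop:high}, this proves Theorem~\ref{thm:smooth}.\qed

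\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

As in \cite{GV,EGGcounter}, we isolate the first Born term by varying a coupling constant, and then apply the uniform boundedness principle. Again $n\ge3$. Put $\gamma=\sigma+\frac12-2\alpha$, and let $\mathcal V$ be the Banach space of real $C^{\gamma'}$ functions supported in $\{1\le|z|\le2\}$.

\begin{lemma}\label{lem:small}
If $V\in\mathcal V$ and $\|V\|_\infty$ is sufficiently small, then \eqref{S} holds. If \eqref{D} also holds, then $\mK(t;V):=\sum_N\tau^\sigma I_N$, evaluated at $x_0=y_0=0$, is bounded in $t>0$.
\end{lemma}

\begin{proof}
For small $V$ we have $\|vG_0v\|_{2\to2}<1$, so zero is regular. By \eqref{mult1}, $\|V_N\mR_0^\pm\|_{X\to X}\le\frac12$ for all $N$ and $\mu$. Suppose that $\psi\in L^2$ and $(H_0+V_N)\psi=\mu^{2\alpha}\psi$. Then
$$
\psi=-(H_0-\mu^{2\alpha}-i\eps)^{-1}(V_N\psi+i\eps\psi).
$$
Letting $\eps\to0$ gives $\psi=-\mR_0^+V_N\psi$. Hence $V_N\psi=0$, and so $\psi=0$. This proves \eqref{S}.

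Fix $t$, and let $x_0,y_0$ lie in a bounded set. For $N\ge1$, both $u^+(x)$ and $u^-(y)$ are supported in a ball of radius $O(N)$. As in Lemma~\ref{lem:u}, it follows that $E\in O_N(1;\mathbb C)$. Integration by parts in \eqref{IN} gives $|I_N|\les(N/\tau)^M=(tN^{2\alpha-1})^{-M}$. Hence $\sum_N\tau^\sigma I_N$ converges locally uniformly in $(x_0,y_0)$. Its sum is continuous, so \eqref{D} bounds it at every point.
\end{proof}

Let $\mK_k(t;V)$ be the contribution of the $k$th term of \eqref{born} to $\sum_{N\ge1}\tau^\sigma I_N$ at $x_0=y_0=0$. This series converges by the same integration by parts, and $\mK_k$ is homogeneous of degree $k$ in $V$. For each $t$, $\mK_1(t;\cdot)$ is a bounded linear functional on $\mathcal V$.

\begin{lemma}\label{lem:focus}
Let $\Lambda$ be a large dyadic number and $t=\Lambda^{1-2\alpha}$. For $V\in\mathcal V$,
$$
\mK_1(t;V)=\Lambda^\gamma\int V(z)a(z)e^{i\Lambda\Theta(z)}\,dz+O\big((1+\Lambda^{\gamma-1})\|V\|_\infty\big).
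$$
Here $\Theta(z)=(2\alpha-1)(|z|/\alpha)^{\frac{2\alpha}{2\alpha-1}}$, and $a$ is a fixed smooth function with no zeros on $\{1\le|z|\le2\}$.
\end{lemma}

\begin{proof}
By \eqref{crude}, the words containing $Q$ contribute $O(\|V\|_\infty)$. At the origin, the kernel of $P^\pm V_NP^\pm$ is
$$
N^{n-2\alpha}\int V(z)e^{\pm2i\mu N|z|}b_\pm(\mu,N|z|)^2\,dz=O(N^{1-2\alpha}\|V\|_\infty).
$$
So the terms with $\tau<1$ contribute $O(\|V\|_\infty)$. Note that $\tau/N=(N/\Lambda)^{2\alpha-1}$. By \eqref{vdc}, the terms with the minus sign also contribute $O(\|V\|_\infty)$, as do those with $N/\Lambda$ outside a large fixed interval $[C^{-1},C]$.

In the remaining terms, replace $b_+$ by its leading part from Proposition~\ref{prop:kernel}. By \eqref{vdc}, the error is $O(\Lambda^{\gamma-1}\|V\|_\infty)$. Substituting $s=N\mu/\Lambda$ and adding these terms, we obtain a nonzero constant times
$$
\Lambda^{\gamma+\frac12}\int V(z)|z|^{1-n}\int e^{i\Lambda(2|z|s-s^{2\alpha})}s^{2\alpha\sigma-2\alpha}\phi_1(s)\,ds\,dz.
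$$
Here $\phi_1\in C_c^\infty(0,\infty)$ is independent of $\Lambda$ and equals $1$ near the critical point $s=(|z|/\alpha)^{1/(2\alpha-1)}$. This critical point is nondegenerate, with critical value $\Theta(z)$. Stationary phase completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that \eqref{D} holds for every sufficiently small $V\in\mathcal V$. Fix any $V\in\mathcal V$. For small $\eps>0$, \eqref{borntail} applies to $\eps V$ for all $N\ge1$. When $t\le1$, the terms with $N<1$ have $\tau<1$, so their sum is bounded. Hence
$$
\mK(t;\eps V)=\sum_{k<k_0}\eps^k\mK_k(t;V)+O(1),\qquad0<t\le1.
$$
The left side is bounded by Lemma~\ref{lem:small}. Taking $k_0$ distinct values of $\eps$ and inverting a Vandermonde matrix, we get $\sup_{0<t\le1}|\mK_1(t;V)|<\infty$. By the uniform boundedness principle,
\begin{equation}\label{ubp}
|\mK_1(t;V)|\les\|V\|_{C^{\gamma'}},\qquad0<t\le1,\quad V\in\mathcal V.
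\end{equation}

Now take $V=\eta\operatorname{Re}(\bar ae^{-i\Lambda\Theta})$, where $\eta\ge0$ is a nonzero smooth function supported in $\{1<|z|<2\}$. Then $\|V\|_\infty\les1$ and $\|V\|_{C^{\gamma'}}\les\Lambda^{\gamma'}$. Since $\nabla\Theta\ne0$, the integral in Lemma~\ref{lem:focus} tends to $\frac12\int\eta|a|^2>0$ as $\Lambda\to\infty$. So \eqref{ubp} gives $\Lambda^\gamma\les\Lambda^{\gamma'}$, which is false for large $\Lambda$.

Therefore \eqref{D} fails for some small $V\in\mathcal V$. This $V$ satisfies \eqref{S} by Lemma~\ref{lem:small}.
\end{proof}

\end{document}
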